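\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Adaptive Estimation of Convex Sets:\\ Arbitrary Planar Designs and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact convex set in $\R^d$ is observed through $n$ noisy values of its support function. For equally spaced directions in the plane, Cai, Guntuboyina and Wei constructed a pointwise estimator whose risk is within a constant factor of the local minimax benchmark at every set. We determine how far this property extends. In the plane it holds for every design. In every dimension it holds for random designs, and the benchmark is then determined by the volume of a cap of the set. For fixed designs in dimension $d\ge3$ it is false: the unavoidable loss can be a factor of order $n/(\log n)^5$, and it can be unbounded even for evenly spread directions. The pointwise results also give polynomial-time estimators of the whole support function that attain the minimax rate $n^{-4/(d+3)}$ with no logarithmic factor and adapt to polytopes and to sets of lower dimension.
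\end{abstract}

\section{Introduction}

This paper concerns the estimation of a compact convex set $K\subset\R^d$, $d\ge2$, from its support function
\[
h_K(x):=\max_{z\in K}\ip zx\qquad\text{for }x\in\R^d .
\]
This function is convex and positively homogeneous, and its values on the unit sphere determine $K$. Convexity allows $h_K(u)$ to be bounded from above by interpolating values in other directions, and from below by extrapolating them. All our estimators are built from such pairs of bounds.

\subsection{The Problem, Motivations, and Background}

We observe unit vectors $X_1,\dots,X_n$, called the design, and
\[
Y_i=h_K(X_i)+\xi_i\qquad\text{for }i=1,\dots,n .
\]
The errors are independent $N(0,\sigma^2)$ variables, independent of the design, and $\sigma>0$ is known. The model goes back to work of Prince and Willsky (1990) on tomography.

The difficulty of estimating $h_K(u)$ at one particular set $K$ is measured by the benchmark of Cai and Low (2015),
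\[
R_n(K,u):=\sup_L\,\inf_{\tilde h}\,\max\Big\{\E_K\big(\tilde h-h_K(u)\big)^2,\ \E_L\big(\tilde h-h_L(u)\big)^2\Big\}.
\]
Here $L$ ranges over compact convex sets and $\tilde h$ over estimators. The estimator in this definition may use the knowledge that the truth is either $K$ or $L$. The question is whether a single estimator can match $R_n(K,u)$, up to a constant, for all $K$.

Cai, Guntuboyina and Wei (2018), abbreviated CGW below, proved that it can when $d=2$, the design is the uniform grid on the circle, and $u$ is a grid point (Theorems 3.1 and 3.2 of their arXiv version). They deduced that the whole set can be estimated at the rate $n^{-4/5}$, and at a nearly parametric rate if it is a polygon. Their method adapts that of Cai and Low (2015) for univariate convex functions; see also Cai, Low and Xia (2013).

For $d\ge3$, the results we know of concern global losses. Guntuboyina (2012) found the minimax rate $n^{-4/(d+3)}$ and attained it by searching a net of exponential size. Least squares attains this rate for $d\le4$ (Gardner, Kiderlen and Milanfar, 2006) but not for $d\ge6$ (Kur, Rakhlin and Guntuboyina, 2020). In the related problem of multivariate convex regression, Kur and Putterman (2022) gave polynomial-time estimators that are minimax up to powers of $\log n$. To our knowledge, two questions have remained open.
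\begin{enumerate}
\item Does the theorem of CGW need any regularity of the design?
\item Does it hold beyond the plane, where one must choose the shape and orientation of a smoothing window as well as its size?
\end{enumerate}

\subsection{Our Contributions}

\begin{enumerate}
\item In the plane, one estimator has risk at most $CR_n(K,u)$ for every design, every direction $u$ and every $K$, with $C$ universal (Theorem \ref{plane}).

\item In every dimension, the same holds at a design point of a random design, for all $n$, $\sigma$ and $K$ (Theorem \ref{random}). Adapting to the shape of the window costs no logarithmic factor. We also compute $R_n(K,u)$ up to constants.

\item The common generalization of these two statements, to all designs in all dimensions, is false. For $d\ge3$, the worst-case cost of adaptation over fixed designs lies between $cn/(\log n)^5$ and $Cn$ (Theorem \ref{no}).

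\item Averaging the pointwise bound gives log-free global rates in terms of the intrinsic volumes of $K$, together with adaptation to polytopes (Theorems \ref{set} and \ref{integral}).
\end{enumerate}

Several ideas are borrowed. The selection rule \eqref{rule} is that of Cai and Low and of CGW. The use of caps follows B\'ar\'any and Larman (1988). The reciprocity between a cap and the set of directions that see it, and the packing argument based on it, are close to work of Arya, Arya, da Fonseca and Mount (2019) on polytope approximation. Theorem \ref{no} uses moment matching as in Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011).

\subsection{Organization of the Paper}

Section \ref{est} defines the estimators and Section \ref{res} states the results. Examples and a discussion follow in Sections \ref{ex} and \ref{disc}. Section \ref{proofs} contains the proofs, apart from two geometric lemmas that are placed in Appendix \ref{app}.

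We write $B$ for the unit ball of $\R^d$, $B_m$ for that of $\R^m$ with $m:=d-1$, $\mu$ for the uniform distribution on the sphere, and $|S|$ for the volume of a set $S$. Positive constants $c,C$ may change from line to line. They depend only on $d$ and, for random designs, on the density bound $\kappa$ introduced below. The symbol $\asymp$ means equality up to such constants. When $K$ and $u$ are fixed, we put $H:=h_K(u)$.

\section{Estimation Procedures}\label{est}

A \emph{bracket} for $u$ is a triple $\alpha=(\hat U_\alpha,\hat L_\alpha,v_\alpha)$. The statistics $\hat U_\alpha$ and $\hat L_\alpha$ are linear in $Y_1,\dots,Y_n$. Their coefficients and the number $v_\alpha>0$ depend only on the design. Given the design, we require that both statistics have standard deviation at most $Cv_\alpha$, and that their means $U_\alpha,L_\alpha$ satisfy
\[
L_\alpha\le h_K(u)\le U_\alpha\qquad\text{for every }K .
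\]
From a family of brackets we obtain the estimator
\begin{equation}\label{rule}
\hat h:=\hat U_{\hat\alpha},\qquad\text{where $\hat\alpha$ minimizes }(\hat U_\alpha-\hat L_\alpha)_++v_\alpha .
\end{equation}
It remains to choose the family.

\subsection{Estimators for $h_K(u)$ in the plane}\label{estplane}

Rescale so that $\sigma=1$, and rotate so that $u=(1,0)$. Write $X_i=(\cos\theta_i,\sin\theta_i)$. Side 1 consists of the indices with $\sin\theta_i>0$, and side 2 of those with $\sin\theta_i<0$. For these indices put
\[
w_i:=\sin^2\theta_i,\qquad z_i:=\cos\theta_i/|\sin\theta_i|,\qquad Y_i':=Y_i/|\sin\theta_i| ,
\]
and order each side by decreasing $z_i$. On side $k$, the variable $Y_i'$ has variance $1/w_i$ and mean $F_k(z_i)$, where $F_1(z):=h_K(z,1)$ and $F_2(z):=h_K(z,-1)$. These functions are convex, their slopes are at most $H$, and
\begin{equation}\label{subadd}
F_1(z)+F_2(z')\ge h_K\big((z+z')u\big)\ge(z+z')H .
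\end{equation}
For each level $t\in\{2^j:j\in\mathbb Z\}$ we define the following statistics, whenever they exist.

\emph{The direct mean.} If at least $t^{-2}$ of the $X_i$ equal $u$, take the average of their responses. It counts as both an upper and a lower statistic.

\emph{The paired statistic.} For side $k$, lay intervals of lengths $w_i$ end to end from $0$, in the chosen order. On the interval of index $i$ put $\zeta_k(x):=z_i$ and $y_k(x):=Y_i'$. Beyond the last interval put $\zeta_k:=-\infty$. The function $\zeta:=\zeta_1+\zeta_2$ is nonincreasing. Let $x_t$ be the least number with $\int_0^{x_t}\max(\zeta,0)^2=t^{-2}$, and take the upper statistic
\[
t^2\int_0^{x_t}\zeta(x)\big(y_1(x)+y_2(x)\big)\,dx .
\]
Its mean is at least $H$ by \eqref{subadd}. The Cauchy--Schwarz inequality on each interval shows that its variance is at most $2t^2$.

\emph{The two slopes.} For a set $I$ of indices from one side, let $Q(I):=\min_a\sum_{i\in I}w_i(z_i-a)^2$. On each side take the shortest initial segment $I$ with $Q(I)\ge t^{-2}$. The least squares slope of $Y_i'$ on $z_i$ over $I$, with weights $w_i$, is a lower statistic. Indeed, its variance is at most $t^2$, and its mean is an average of chord slopes of $F_k$, hence at most $H$.

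\emph{The reflected statistics.} Since $-h_K(-u)\le H$, the negative of an upper statistic of level $2t$ for the direction $-u$ is a lower statistic of level $t$.

A bracket of level $t$ consists of an upper and a lower statistic of that level, with $v_\alpha=t$. There are at most ten per level and none for very small $t$, so the minimum in \eqref{rule} is attained. If there are no brackets at all, put $\hat h:=0$.

\subsection{Estimators for $h_K(u)$ in any dimension}\label{estd}

Suppose that $X_1=u$, and identify $u^\perp$ with $\R^m$. For $\ip{X_i}u>0$ put
\[
y_i:=X_i/\ip{X_i}u-u,\qquad Y_i':=Y_i/\ip{X_i}u .
\]
Then $Y_i'$ has mean $f(y_i)$, where $f(y):=h_K(u+y)$ is convex. Its variance is at most $2\sigma^2$ when $y_i\in B_m$.

Let $e_1,\dots,e_d$ be the vertices of a regular simplex in $\R^m$, centered at $0$, with $\|e_j\|=1/2$. Put $e_0:=(e_2+\dots+e_d)/d$. By continuity, there is $\rho=\rho(d)>0$ with the following properties. The cells $Q_j:=e_j+\rho B_m$, $0\le j\le d$, are disjoint subsets of $B_m$. For any points $x_j\in Q_j$, we have $\rho B_m\subset\conv(x_1,\dots,x_d)$ and
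\[
0=\sum_{j=1}^da_jx_j,\qquad x_0=b_1\cdot0+\sum_{j=2}^db_jx_j ,
\]
where $a$ and $b$ are probability vectors with all entries at least $1/(2d)$. Thus, for every matrix $A$,
\begin{equation}\label{sandwich}
\frac1{b_1}\Big(f(Ax_0)-\sum_{j=2}^db_jf(Ax_j)\Big)\le f(0)\le\sum_{j=1}^da_jf(Ax_j).
\end{equation}

Let $\A$ be the set of lower triangular $m\times m$ matrices in which each diagonal entry $A_{ii}$ is an integer power of $2$ and each entry of row $i$ is an integer multiple of $A_{ii}$. For $A\in\A$ with $AB_m\subset B_m$, let $N_j(A)$ count the $y_i$ in $AQ_j$, and put
\[
k_A:=\min\big\{\lfloor n\det A\rfloor,\ N_0(A),\dots,N_d(A)\big\}.
\]
If $k_A\ge1$, form $k_A$ disjoint tuples of observations, in order of their indices, each with one member from every cell $AQ_j$. For each tuple, replace the values of $f$ on the two sides of \eqref{sandwich} by the corresponding $Y_i'$. Averaging over the tuples gives a bracket $(\hat U_A,\hat L_A,\sigma/\sqrt{k_A})$.

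Our family consists of these brackets and the trivial bracket $(Y_1,Y_1,\sigma)$. By Lemma \ref{net} it has $O(n^{d-1})$ members, and $\hat h$ can be computed in $O(n^d)$ arithmetic operations.

\subsection{Set Estimators for $K$}

Let $\hat h_i$ be the estimator of Section \ref{estd} for the direction $X_i$, with a basis of $X_i^\perp$ chosen measurably. Let $\hat K$ minimize $\sum_i(\hat h_i-h_L(X_i))^2$ over compact convex sets $L$. As in Gardner and Kiderlen (2009), we can take $\hat K=\conv(p_1,\dots,p_n)$, where the points $p_i$ minimize $\sum_i(\hat h_i-\ip{p_i}{X_i})^2$ subject to $\ip{p_j}{X_i}\le\ip{p_i}{X_i}$. This is a quadratic program.

If it is known that $K\subset RB$, we can also treat unobserved directions $u$. Put $\bar\sigma:=\max(\sigma,R)$. In Section \ref{estd}, replace $\sigma$ by $\bar\sigma$ and the trivial bracket by $(0,0,\bar\sigma)$, and call the result $\hat h'(u)$. Let $\hat K'$ be the set whose support function is the $L^2(\mu)$ projection of $\hat h'$ onto the support functions of convex subsets of $RB$.

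\section{Main Results}\label{res}

\subsection{Accuracy of the Point Estimator}

\begin{theorem}\label{plane}
Let $d=2$, and let $X_1,\dots,X_n$ and $u$ be arbitrary fixed unit vectors. For every compact convex set $K$, the estimator of Section \ref{estplane} satisfies
\[
\E_K\big(\hat h-h_K(u)\big)^2\le C\,R_n(K,u),
\]
where $C$ is a universal constant.
\end{theorem}

The directions may be repeated, clustered or confined to an arc, and $u$ need not be among them. The uniform grid gives the optimality statement of CGW.

For general $d$, let $\nu$ be a distribution on the sphere with $\kappa^{-1}\le d\nu/d\mu\le\kappa$. The estimator does not use $\nu$ or $\kappa$. For $t>0$ define
\[
\Gamma_t=\Gamma_t(K,u):=\{z\in K+tB:\ \ip zu\ge h_K(u)\},\qquad \Omega(t):=t^d/|\Gamma_t| .
\]
Thus $\Gamma_t$ is the part of the $t$-neighborhood of $K$ that lies beyond the supporting hyperplane. By Lemma \ref{cap}(i), there is a unique $\tau=\tau(K,u)>0$ with
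\begin{equation}\label{tau}
\tau^2\big(1+n\,\Omega(\tau)\big)=\sigma^2 .
\end{equation}

\begin{theorem}\label{random}
Let $d\ge2$ and $X_1=u$, and let $X_2,\dots,X_n$ be independent with distribution $\nu$. For every compact convex set $K$, the estimator of Section \ref{estd} satisfies
\[
\E_K\big(\hat h-h_K(u)\big)^2\le C\,\tau(K,u)^2,\qquad\text{and}\qquad R_n(K,u)\asymp\tau(K,u)^2 .
\]
All expectations, including those in $R_n$, are also taken over the design.
\end{theorem}

\begin{remark}
As in CGW, the target here is a design point. This is the meaningful case. If all $n$ directions are random, then $K$ and $K+[0,su]$ give the same data with a positive probability that does not depend on $s$, so $R_n(K,u)=\infty$.
\end{remark}

The next theorem shows that Theorems \ref{plane} and \ref{random} cannot be merged. For a fixed design with $X_1=u$, define the cost of adaptation
\[
\Lambda:=\inf_{\tilde h}\,\sup_K\,\frac{\E_K(\tilde h-h_K(u))^2}{R_n(K,u)} .
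\]

\begin{theorem}\label{no}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] Every such design has $\Lambda\le Cn$. For every large $n$, some design has $\Lambda\ge cn/(\log n)^5$.
\item[(b)] For every large integer $M$, there is a design with $n\asymp M^{d-1}$ that is $(c/M)$-separated and $(C/M)$-dense in the sphere, and has $\Lambda\ge cM/(\log M)^5$.
\end{enumerate}
\end{theorem}

\subsection{Accuracy of Set Estimators}

Let $V_j(K)$ be the $j$th intrinsic volume of $K$, so that $V_0=1$. Let $\ell_H(K,P):=\sup_{\|x\|=1}|h_K(x)-h_P(x)|$ be the Hausdorff distance. For a polytope $P$, let $N_P$ be the least number of simplicial cones, with disjoint interiors and union $\R^d$, on each of which $h_P$ is linear. Barycentric subdivision of the normal fan bounds $N_P$ by a constant times the number of flags of $P$. For $d\le3$, this is at most a constant times the number of vertices.

\begin{theorem}\label{set}
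Let $X_1,\dots,X_n$ be independent with distribution $\nu$. For every $K$, the loss $L_f:=n^{-1}\sum_i(h_{\hat K}(X_i)-h_K(X_i))^2$ satisfies
\begin{align}
\E_KL_f&\le C\sum_{j=0}^{d-1}\Big(\frac{\sigma^2\sqrt{V_j(K)}}n\Big)^{4/(j+4)},\label{intr}\\
\E_KL_f&\le C\inf_P\Big\{\frac{\sigma^2N_P}n\log^{d-1}\Big(e+\frac n{N_P}\Big)+\ell_H^2(K,P)\Big\},\label{poly}
\end{align}
where the infimum is over all polytopes.
\end{theorem}

For $d=2$, these bounds have the same form as those of CGW. If $K$ has dimension $k<d$, then $V_j(K)=0$ for $j>k$, and \eqref{intr} gives the rate $n^{-4/(k+4)}$.

\begin{theorem}\label{integral}
Under the same design, let $K\subset RB$. The risks $\E_K\int(\hat h'-h_K)^2d\mu$ and $\E_K\int(h_{\hat K'}-h_K)^2d\mu$ obey the bounds \eqref{intr} and \eqref{poly}, with $\bar\sigma$ in place of $\sigma$. In particular, both are at most $C\bar\sigma^2n^{-4/(d+3)}$.
\end{theorem}

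For $\nu=\mu$ and fixed $\sigma,R>0$, this is the minimax rate (Guntuboyina, 2012). It is attained by the function $\hat h'$, which can be evaluated in any direction in polynomial time.

\section{Examples}\label{ex}

We evaluate $\tau^2$ from \eqref{tau}. In the first two examples, $K$ and $\sigma$ are fixed, $n\to\infty$, and the constants may depend on $K$, $u$ and $\sigma$.

\begin{example}[Polytope]
Let $u$ lie in the relative interior of the normal cone of a $k$-dimensional face. Then $|\Gamma_t|\asymp t^{d-k}$, so $\tau^2\asymp n^{-2/(k+2)}$. The rate is parametric at a vertex and $n^{-2/(d+1)}$ at a facet.
\end{example}

\begin{example}[Anisotropic boundary point]
Suppose that near the origin $K$ agrees with $\{z:z_d\le-\sum_{j<d}|z_j|^{p_j}\}$, where $p_j\ge1$, and let $u=(0,\dots,0,1)$. Then $|\Gamma_t|\asymp t^{1+\sum1/p_j}$. Hence $\tau^2\asymp n^{-2/(2+\gamma)}$, where $\gamma=\sum_j(1-1/p_j)$. Positive curvature corresponds to $p_j=2$ and gives $n^{-4/(d+3)}$.
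\end{example}

\begin{example}[Worst case]
If $K$ lies in a ball of radius $R$, then $|\Gamma_t|\le Ct(R+t)^{d-1}$. Therefore $\tau^2\le C\{\sigma^2/n+(\sigma^2R^{d-1}/n)^{2/(d+1)}\}$.
\end{example}

\section{Discussions}\label{disc}

The three pointwise theorems reflect the number of windows that compete with the best one. In the plane, a bounded number of windows per variance level suffices for any design. Under a random design in higher dimensions there are many windows per level, but convexity allows only boundedly many of them to have nearly optimal bias and variance. For a fixed design with many points in convex position, an arbitrary subset of those points can be the best window, and the data cannot identify it.

Some questions remain. We have not tracked the dependence of the constants on $d$, and we assume that $\sigma$ is known. The sets used for Theorem \ref{no} have diameters that grow with $n$. Finally, we do not claim that \eqref{poly} is minimax over classes of polytopes.

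\section{Proofs of the main results}\label{proofs}

\subsection{General lemmas}

We use the two-point bound
\begin{equation}\label{lecam}
R_n(K,u)\ge\tfrac1{16}\big(h_K(u)-h_L(u)\big)^2\exp\{-\mathrm{KL}(\mathbb P_K,\mathbb P_L)\}.
\end{equation}
It holds because the two error probabilities of any test sum to at least $e^{-\mathrm{KL}}/2$ (Tsybakov, 2009, Chapter 2). Given the design, the divergence equals $\|h_K-h_L\|_n^2/(2\sigma^2)$, where $\|g\|_n^2:=\sum_ig(X_i)^2$.

For a family of brackets and a fixed $K$, write
\[
\Delta_\alpha:=U_\alpha-L_\alpha,\qquad r_\alpha:=\Delta_\alpha+v_\alpha,\qquad r_*:=\min_\alpha r_\alpha,\qquad Z_\alpha:=|\hat U_\alpha-U_\alpha|+|\hat L_\alpha-L_\alpha| .
\]

\begin{lemma}\label{bench}
We have $R_n(K,u)\le C\,\E r_*^2$.
\end{lemma}

\begin{proof}
Fix $L$ and put $\gamma:=|h_L(u)-H|$. Given the design, take a bracket attaining $r_*$ under $K$. If $\gamma\le4r_*$, report $H$. Otherwise suppose that $h_L(u)>H$. Report $h_L(u)$ if $\hat U_\alpha>H+\gamma/2$, and $H$ if not. The mean of $\hat U_\alpha$ is at most $H+\gamma/4$ under $K$ and at least $H+\gamma$ under $L$. By Chebyshev's inequality, both conditional risks are at most $Cv_\alpha^2$. If $h_L(u)<H$, use $\hat L_\alpha$ in the same way.
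\end{proof}

\begin{lemma}\label{select}
Condition on the design. Suppose that, for some $\tau>0$ and $p\ge1$,
\begin{equation}\label{count}
\sum_\alpha\frac{v_\alpha\tau^p}{(\tau+r_\alpha)^{p+1}}\le C_1 .
\end{equation}
Then the estimator \eqref{rule} satisfies $\E_K(\hat h-H)^2\le C_2(\tau^2+r_*^4/\tau^2)$, where $C_2$ depends only on $d$, $p$ and $C_1$.
\end{lemma}

\begin{proof}
Rescale so that $\tau=1$, and put $T:=\sup_\alpha Z_\alpha v_\alpha^{-1/2}(1+r_\alpha)^{-3/4}$. Let $q:=\max(16,4p)$. Since $\E Z_\alpha^q\le Cv_\alpha^q$ and $v_\alpha\le r_\alpha$,
\[
\E T^q\le C\sum_\alpha v_\alpha^{q/2}(1+r_\alpha)^{-3q/4}\le C\sum_\alpha v_\alpha(1+r_\alpha)^{-1-q/4}\le C .
\]
Let $W$ be the minimum value in \eqref{rule}. Then $W\le r_\alpha+Z_\alpha$ for every $\alpha$, so $\E W^8\le Cr_*^8$.

For the selected bracket we have $v\le W$ and $r\le W+Z$. Young's inequality gives
\[
Z\le TW^{1/2}(1+r)^{3/4}\le\tfrac12(1+r)+CT^4W^2 .
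\]
Hence $r$ and $Z$ are both at most $C(1+W+T^4W^2)$. Since $|\hat h-H|\le r+Z$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The last proof uses only the inequalities $L_\alpha\le H\le U_\alpha$ and the moment bounds on $Z_\alpha$. It does not need $L_\alpha$ and $U_\alpha$ to be means.

\subsection{Proof of Theorem \ref{plane}}

We keep the notation of Section \ref{estplane}. The next two lemmas show that, at each level, either there is a good bracket or there is an alternative set that is hard to distinguish from $K$. In both proofs we may assume that fewer than $t^{-2}$ of the $X_i$ equal $u$, since otherwise the direct mean is unbiased.

\begin{lemma}\label{up}
At each level $t$, either some upper statistic has mean at most $H+t$, or there is a set $K'$ with $h_{K'}(u)=H+t$, $h_{K'}(-u)=h_K(-u)$ and $\|h_{K'}-h_K\|_n^2\le2$.
\end{lemma}

\begin{proof}
Put $g_k(x):=(H+t)\zeta_k(x)-F_k(\zeta_k(x))$, with $g_k:=-\infty$ where $\zeta_k=-\infty$. Each $g_k$ is nonincreasing, and $g_1+g_2\le t\zeta$ by \eqref{subadd}. Let $x_0$ be the supremum of the $x$ with $g_1(x)+g_2(x)>0$, or $0$ if there are none. Then $\zeta>0$ on $(0,x_0)$.

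If $\int_0^{x_0}\zeta^2\ge t^{-2}$, the paired statistic exists and $x_t\le x_0$. On $(0,x_t)$ we have $F_1(\zeta_1)+F_2(\zeta_2)\le(H+t)\zeta$, so its mean is at most $H+t$.

Otherwise, choose a real number $b$ with
\[
\max\{-g_1(x_0-),\,g_2(x_0+)\}\le b\le\min\{-g_1(x_0+),\,g_2(x_0-)\},
\]
where $g_k(0-):=+\infty$. This is possible by monotonicity and the definition of $x_0$. Both $g_1+b$ and $g_2-b$ are then nonnegative before $x_0$ and nonpositive after it. Let $K':=\conv(K\cup\{(H+t,b)\})$. The two sides contribute to $\|h_{K'}-h_K\|_n^2$ the amount
\[
\int_0^{x_0}\big\{(g_1+b)^2+(g_2-b)^2\big\}\le\int_0^{x_0}(g_1+g_2)^2\le t^2\int_0^{x_0}\zeta^2<1 .
\]
The observations at $u$ contribute less than $1$, and those at $-u$ contribute nothing.
\end{proof}

\begin{lemma}\label{down}
At each level $t$, either some lower statistic has mean at least $H-3t$, or there is a set $L$ with $h_L(u)=H-t$ and $\|h_L-h_K\|_n\le4$.
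\end{lemma}

\begin{proof}
\emph{Case 1: the width $H+h_K(-u)$ exceeds $t$.} We prove a stronger statement: either one of the two slopes has mean at least $H-t$, or $L$ exists with $\|h_L-h_K\|_n^2\le3$.

Let $K_0:=\{x\in K:x_1\le H-t\}$. The convex function $G(z):=F_1(z)-(H-t)z$ tends to $+\infty$ at both ends. Let $b_0=G(z_*)$ be its minimum. The face of $K$ in the direction $(z_*,1)$ then contains the point $(H-t,b_0)$. It follows that $h_{K_0}(z,1)$ equals $F_1(z)$ for $z\le z_*$, and $(H-t)z+b_0$ for $z\ge z_*$.

For $b\ge b_0$, let $z_b:=\min\{z:G(z)\le b\}$ and $g(z):=(G(z)-b)\,1\{z\ge z_b\}$. The support function of $\conv(K_0\cup\{(H-t,b)\})$ at $(z,1)$ is $F_1(z)-g(z)$. The sum $\sum w_ig(z_i)$ over side 1 is continuous in $b$, nonnegative at $b_0$ and nonpositive for large $b$. Fix $b$ at which it vanishes. Let $I$ be the initial segment of side 1 on which $z_i\ge z_b$, and put $S:=\sum_Iw_ig(z_i)^2$.

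On $[z_b,\infty)$, the function $g$ is convex, starts at $0$ and has slopes at most $t$. If $z'$ is its largest zero, then $g\le0$ on $[z_b,z']$, $g\ge0$ after $z'$, and $g(z)^2\le t\,g(z)(z-z')$ throughout. Since $\sum_Iw_ig(z_i)=0$, we obtain
\[
S\le t\sum_Iw_ig(z_i)(z_i-z')\le t\sqrt{S\,Q(I)} .
\]

Suppose that $S>1$. Then $Q(I)>t^{-2}$, so the slope statistic of side 1 exists and uses an initial segment $I'\subset I$. Along $I$, the values $g(z_i)$ are first nonnegative and then nonpositive, with weighted sum zero. Hence their weighted mean $\bar g$ over $I'$ is nonnegative. By convexity, $g-\bar g$ is nonpositive on some interval $[z_b,z'']$ and nonnegative after it. Thus
\[
\sum_{I'}w_i\big(g(z_i)-\bar g\big)(z_i-z'')\ge0 .
\]
This says that the fitted slope of $g$ is nonnegative, so the statistic has mean at least $H-t$.

We may therefore assume that $S\le1$, and likewise on side 2. Let $L$ be the convex hull of $K_0$, the point $(H-t,b)$ and the analogous point for side 2. The point $(H-t,b)$ has no effect in the directions of side 2, where it is dominated by $(H-t,b_0)\in K_0$. The same holds with the sides exchanged. Also $h_L(u)=H-t$ and $h_L(-u)=h_K(-u)$. Hence $\|h_L-h_K\|_n^2\le3$.

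\emph{Case 2: $H+h_K(-u)\le t$.} Apply Lemma \ref{up} to $-u$ at level $2t$. Its first alternative gives a reflected statistic with mean at least $-h_K(-u)-2t\ge H-3t$. Its second gives a set $K'$ of width at least $2t$, with $h_{K'}(u)=H$ and $\|h_{K'}-h_K\|_n\le\sqrt2$.

Apply Case 1 to $K'$. One outcome is a set $L$ within distance $\sqrt3+\sqrt2<4$ of $K$. The other is a slope with mean at least $H-t$ under $K'$. Its coefficient vector has norm at most $t$, so its mean under $K$ is at least $H-t-\sqrt2\,t$.
\end{proof}

Assume that $R_n=R_n(K,u)$ is finite; it is positive by \eqref{lecam}. Choose a level $\tau$ with $16e^8R_n<\tau^2\le64e^8R_n$. By \eqref{lecam}, the second alternatives of both lemmas are impossible at this level. Hence some bracket of level $\tau$ has $\Delta_\alpha\le4\tau$, and $r_*\le5\tau$. Condition \eqref{count} holds with $p=1$, because its left side is at most $10\sum_{j\in\mathbb Z}2^j\tau/(\tau+2^j)^2\le C$. Lemma \ref{select} now bounds the risk by $C\tau^2\le CR_n$. \qed

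\subsection{Proof of Theorem \ref{random}}

Fix $p_0\in K$ with $\ip{p_0}u=H$, and put
\[
g(y):=h_K(u+y)-H-\ip{p_0}y\ge0\qquad\text{for }y\in u^\perp .
\]
Let $D=D_\tau$ be the symmetric convex subset of $B_m$ in Lemma \ref{cap}. By John's theorem, there is a centered ellipsoid $E$ with $E\subset D\subset\sqrt m\,E$. Then $|E|\asymp\Omega(\tau)$. Put $\lambda:=\sigma^2/\tau^2=1+n\Omega(\tau)$.

Both inequalities in \eqref{sandwich} are equalities for affine functions, so their gaps can be computed with $g$ in place of $f$. The upper gap $\sum_ja_jg(Ax_j)$ is at least $\max_jg(Ax_j)/(2d)$, and the points $Ax_1,\dots,Ax_d$ surround $\rho AB_m$. This gives the first of the bounds
\begin{equation}\label{width}
\frac1{2d}\max_{\rho AB_m}g\le\Delta_A\le(2d+1)\max_{AB_m}g .
\end{equation}
The second follows from $g\ge0$ and $b_1\ge1/(2d)$.

\emph{Few brackets are competitive.} Let $s\ge1$ and suppose that $r_A\le s\tau$. By \eqref{width} and Lemma \ref{cap}(iii), we have $AB_m\subset CsE$. Moreover,
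\[
n\det A\ge k_A\ge\frac{\sigma^2}{s^2\tau^2}\ge\frac{n\Omega(\tau)}{s^2},
\]
so $\det A\ge cs^{-m-2}|CsE|$. By Lemma \ref{net}(ii), there are at most $Cs^{m(m+2)}=Cs^{d^2-1}$ such matrices. Summing over dyadic $s$ shows that \eqref{count} holds with $p=d^2$, for every realization of the design.

\emph{One bracket is good.} The trivial bracket always gives $r_*\le\sigma=\tau\sqrt\lambda$, which suffices when $\lambda$ is bounded by a constant. Suppose that $\lambda$ exceeds a large constant. By Lemma \ref{net}(i), choose $A\in\A$ with $AB_m\subset E$ and $\det A\ge c\,\Omega(\tau)$.

The $y_i$, $i\ge2$, have density at least $c$ on $B_m$. Thus each $N_j(A)$ is at least a binomial variable with mean at least $c\lambda$. By Chernoff's bound, $k_A\ge c\lambda$ except with probability $Ce^{-c\lambda}$. On that event $v_A\le C\tau$, and also $\Delta_A\le C\tau$ by \eqref{width} and Lemma \ref{cap}(iii). Hence
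\[
\E r_*^4\le C\tau^4\big(1+\lambda^2e^{-c\lambda}\big)\le C\tau^4 .
\]
Lemmas \ref{select} and \ref{bench} now bound the risk and $R_n(K,u)$ by $C\tau^2$.

\emph{The lower bound.} Let $q$ be the centroid of $\Gamma_\tau$, and let $L:=\conv(K\cup\{q\})$. Since $q\in K+\tau B$, we have $0\le h_L-h_K\le\tau$ on the sphere. By Lemma \ref{cap}(iv), this difference is at least $\tau/(d+1)$ at $u$, and it vanishes outside a set of measure $C\Omega(\tau)$. Therefore
\[
\mathrm{KL}(\mathbb P_K,\mathbb P_L)\le\frac{\tau^2}{2\sigma^2}\big(1+Cn\Omega(\tau)\big)\le C ,
\]
and \eqref{lecam} gives $R_n(K,u)\ge c\tau^2$. \qed

\subsection{Proof of Theorem \ref{no}}

Take $\sigma=1$. Comparing $K$ with $K+u/\sqrt n$ in \eqref{lecam} gives $R_n\ge c/n$. The estimator $Y_1$ then shows that $\Lambda\le Cn$.

\emph{The design.} For $s\in\{j/M:j\in\mathbb Z,\ |j|\le M\}$, call $(s,\pm(2-s^2))$ \emph{outer points} and $(s,0)$ \emph{axis points}. Add the target $y^*=(0,1)$. Fix $0<\delta\le1$. To each of these $6M+4$ points $y$, associate the direction of
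\[
x(y):=(1,y_1,\delta y_2,0,\dots,0),
\]
and let $u$ be the direction of $x(y^*)$. Note that $1\le\|x(y)\|\le3$.

Let $\ell$ be affine, and prescribe values $f_y\ge\ell(y)$ at the outer points. Each outer point $y$ is a vertex of the convex hull of the configuration. So there is an affine function $\phi_y$ that equals $1$ at $y$ and is nonpositive at all the other points. The maximum of $\ell$ and all the functions $\ell+(f_y-\ell(y))\phi_y$ has the form $h_K(x(\cdot))$ for a polytope $K$. It takes the prescribed values at the outer points, and equals $\ell$ at the axis points and at $y^*$.

\emph{Two priors.} Put $q:=\lceil\log M\rceil$ and $a:=\sin^2(\pi/(2q))\ge q^{-2}$. For $\epsilon\in\{0,1\}$, let $\pi_\epsilon$ be the law of
\[
\sin^2\big(\pi(2J+\epsilon)/(2q)\big),\qquad J\text{ uniform on }\{0,\dots,q-1\}.
\]
An average over $q$ equally spaced angles integrates trigonometric polynomials of degree less than $q$ exactly. Hence $\pi_0$ and $\pi_1$ have the same moments of every order less than $q$. The least point in the support of $\pi_\epsilon$ is $\epsilon a$, and it has mass at least $1/q$.

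Under prior $\epsilon$, take $\ell(y):=\epsilon ay_2/2$, and choose the outer values independently by
\[
f_y:=\begin{cases}y_2T/2,\quad T\sim\pi_\epsilon,&\text{if }y_2>0,\\ |y_2|(T-a)/2,\quad T\sim\pi_{1-\epsilon},&\text{if }y_2<0.\end{cases}
\]
Then $|f_y|\le1$ and $f_y\ge\ell(y)$, with equality with probability at least $1/q$. The values of $h_K(u)$ under the two priors differ by an amount between $a/6$ and $a/2$.

\emph{The priors cannot be distinguished.} A unit-variance normal mixture whose mixing law has moments $m_k$ has density $\sum_km_k\mathrm{He}_k/k!$ with respect to $N(0,1)$. Here the Hermite polynomials $\mathrm{He}_k$ are orthogonal with squared norms $k!$. So at each outer point, the two marginal laws are within total variation distance
\[
\Big(\sum_{k\ge q}1/k!\Big)^{1/2}\le(2/q!)^{1/2}=o(1/M).
\]
At the axis points the laws agree, and at $y^*$ they are within distance $a/2$. The two laws of the whole sample are therefore within distance $o(1)$ as $M\to\infty$.

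\emph{The benchmark is small.} Consider the four groups of outer points with $|s\mp1/2|\le1/100$ on the two arcs. With probability $1-o(1)$ under each prior, every group contains at least $cM/q$ points with $f_y=\ell(y)$. Call $K$ \emph{good} in this case.

The point $y^*$ lies in every triangle with one vertex in each upper group and one in the lower right group. An axis point with $|s|\le1/100$ lies in every triangle formed by $y^*$ and one point from each lower group, and its barycentric coordinate at $y^*$ is at least $c$. These facts give inequalities of the form \eqref{sandwich}, valid for all convex sets. For a good $K$, average them over $cM/q$ disjoint tuples of points at which $h_K(x(\cdot))=\ell$. The resulting bracket has $\Delta=0$ at $K$ and $v\le C\sqrt{q/M}$. Lemma \ref{bench} gives $R_n(K,u)\le Cq/M$.

On the other hand, since the priors cannot be distinguished, every estimator errs by at least $a/12$ with probability at least $1/4$ at some good $K$. Thus
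\[
\Lambda\ge ca^2M/q\ge cM/(\log M)^5 .
\]
For (a), take $\delta=1$ and $M=\lfloor(n-4)/6\rfloor$, and repeat an axis point to reach exactly $n$ observations.

For (b), take $\delta=1/M$. The directions are then $(c/M)$-separated. Let $\Sigma$ be the convex cone that they generate. Add a maximal collection of directions outside $\Sigma$, subject to keeping the same separation. Every direction in $\Sigma$ is within $C/M$ of one outside $\Sigma$. So the enlarged design is $(C/M)$-dense, and $n\asymp M^{d-1}$.

For each added direction $x$, choose $b_x$ with $\ip{b_x}x>0$ and with $\ip{b_x}{\cdot}<0$ at all the original directions. This is possible because $\Sigma$ is a closed pointed cone that omits $x$. The priors involve only finitely many polytopes $K$. Replace each of them by its convex hull with all the points $\beta b_x$, for one sufficiently large $\beta$. The support function is unchanged at the original directions, and at the added directions it no longer depends on $K$. The preceding argument therefore applies unchanged. \qed

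\subsection{Proof of Theorems \ref{set} and \ref{integral}}

The vectors $(h_L(X_i))_{i\le n}$ form a closed convex cone that contains the true vector. Projection onto this cone cannot increase the error. Conditioning on $X_i$ and applying Theorem \ref{random} gives
\[
\E_KL_f\le C\int\tau(K,u)^2\,d\mu(u).
\]

For $\hat h'(u)$, assign the values $U_\alpha=L_\alpha=H$ to the triple $(0,0,\bar\sigma)$. Then $Z_\alpha\le2R\le2\bar\sigma$, so Lemma \ref{select} still applies. The upper bound in Theorem \ref{random} follows as before, with $\bar\sigma$ in place of $\sigma$. Again, projection cannot increase the error. Since $V_j(K)\le CR^j$ for $K\subset RB$, the last assertion of Theorem \ref{integral} follows from \eqref{intr}. It remains to bound $\int\tau^2d\mu$ by the right sides of \eqref{intr} and \eqref{poly}.

\emph{Proof of \eqref{intr}.} Fix $t>0$. Put $S_t:=\{u:\tau(K,u)>t\}$ and $\varepsilon:=\sigma^2/(nt^2)$. For $u\in S_t$ we have $\Omega(t)<\varepsilon$. So the shrunken cap $\Gamma_t^0(u)$ of Lemma \ref{cap}(iv) has volume at least $2^{-d}t^d/\varepsilon$. It lies in the shell $(K+tB)\setminus K$.

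For a fixed $z$, the set $\{u\in S_t:z\in\Gamma^0_t(u)\}$ is contained in $\{x:\ip zx\ge h_K(x)\}$. If it is nonempty, Lemma \ref{cap}(iv) bounds its measure by $C\varepsilon$. Fubini's theorem and Steiner's formula now give
\[
\mu(S_t)\,\frac{t^d}{2^d\varepsilon}\le C\varepsilon\,|(K+tB)\setminus K|\le C\varepsilon\sum_{j=0}^{d-1}V_j(K)\,t^{d-j}.
\]
Hence $\mu(S_t)\le C\sum_j\min\{1,(t_j/t)^{j+4}\}$, where $t_j^{j+4}:=\sigma^4V_j(K)/n^2$. Integrating against $2t\,dt$ gives $\int\tau^2d\mu\le C\sum_jt_j^2$, as required.

\emph{Proof of \eqref{poly}.} Let $\eta:=\ell_H(K,P)$. For $t\ge\eta$, we have $\Gamma_t(K,u)+\eta u\subset\Gamma_{3t}(P,u)$. With subscripts indicating the set, this gives $\Omega_K(t)\ge3^{-d}\Omega_P(t)$. It follows from \eqref{tau} that $\tau(K,u)\le\max\{\eta,3^{d/2}\tau(P,u)\}$. So it suffices to treat $K=P$.

Cut the cones in the definition of $N_P$ by the coordinate hyperplanes and triangulate. This leaves $N\asymp N_P$ simplicial cones, each inside an orthant. Consider one of them, with unit generators $x_1,\dots,x_d$ and $J:=|\det(x_1,\dots,x_d)|$. On it, $h_P=\ip p\cdot$ for some $p\in P$. Parametrize its directions by $u\propto\sum b_ix_i$, with $b$ a probability vector. Since $\|\sum b_ix_i\|\ge d^{-1/2}$, we have $d\mu\le CJ\,db$.

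For $z\in\Gamma_t(P,u)$, the numbers $s_i:=t-\ip{z-p}{x_i}$ are nonnegative and satisfy $\sum b_is_i\le t$. Thus $|\Gamma_t|\le t^d/(J\prod b_i)$, and $\Omega(t)\ge J\prod b_i$ for every $t$. Some $b_i$ is at least $1/d$, and a product of $m$ uniform variables has density $\log^{m-1}(1/s)/(m-1)!$. So the cone contributes to $\int\tau^2d\mu$ at most
\[
C\sigma^2J\int\frac{db}{1+nJ\prod b_i}\le C\sigma^2J\int_0^1\frac{\log^{m-1}(1/s)}{1+nJs}\,ds\le\frac{C\sigma^2}n\log^m(e^m+nJ).
\]
The determinants $J$ sum to at most $d!\,|B|$, and the function $s\mapsto\log^m(e^m+s)$ is concave. Summing over the $N$ cones with Jensen's inequality proves \eqref{poly}. \qed

\appendix
\section{Some additional technical results and proofs}\label{app}

We use three classical facts (see Schneider, 2014). A convex body in $\R^d$ lies between an ellipsoid and its $d$-fold dilate, with $\sqrt d$ in place of $d$ if the body is symmetric (John). The central section of a symmetric body is the largest among parallel sections (Brunn). The centroid of a body is at distance at least $1/(d+1)$ of the width from each supporting hyperplane (Minkowski).

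\begin{lemma}\label{cap}
Fix $K$ and $u$, and let $p_0$ and $g$ be as in the proof of Theorem \ref{random}. For $t>0$, put $w(x):=\max_{z,z'\in\Gamma_t}\ip{z-z'}x$ and $D_t:=\{y\in u^\perp:w(y)\le t\}$.
\begin{enumerate}
\item[(i)] The function $\Omega$ is positive, continuous, nondecreasing and at most $2/|B|$.
\item[(ii)] We have $D_t\subset B_m$ and $|D_t|\asymp\Omega(t)$.
\item[(iii)] We have $g\le t$ on $D_t$. Conversely, if $y\in B_m$, $s\ge1$ and $g(\pm y)\le st$, then $y\in6sD_t$.
\item[(iv)] Let $q$ be the centroid of $\Gamma_t$, and let $\Gamma^0_t:=(q+\Gamma_t)/2$. Then $\ip qu\ge H+t/(d+1)$, and every $z\in\Gamma_t^0$ satisfies $\mu\{x:\ip zx\ge h_K(x)\}\le C\Omega(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $p_0=0$ and $H=0$.

(i) As $t$ grows, $\Gamma_t$ increases, while $\Gamma_t/t=(K/t+B)\cap\{z:\ip zu\ge0\}$ decreases and contains a half of $B$. Thus $\Omega\le2/|B|$, and $\Omega(t)\le\Omega(st)\le s^d\Omega(t)$ for $s\ge1$.

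(ii) Let $\Pi:=\{x\in\R^d:w(x)\le t\}$, which is $t$ times the polar of $\Gamma_t-\Gamma_t$. John's theorem gives $|\Pi|\asymp t^d/|\Gamma_t|$. The half-ball in $\Gamma_t$ gives $w(x)\ge t\|x\|$, so $\Pi\subset B$. Also $w(u)=t$, so $\Pi$ contains the double cone over $D_t$ with apexes $\pm u$. Together with Brunn's theorem, this gives $(2/d)|D_t|\le|\Pi|\le2|D_t|$.

(iii) Let $y\in D_t$, and let $z\in K$ attain $h_K(u+y)$. Put $a:=-\ip zu\ge0$ and $\theta:=t/\max(t,a)$. Both $\theta z+tu$ and $tu$ lie in $\Gamma_t$, so $\theta\ip zy\le t$. Hence
\[
g(y)=\ip zy-a\le\max(t,a)-a\le t .
\]
For the converse, every $z\in\Gamma_t$ satisfies $\pm\ip zy\le\ip z{u\pm y}\le g(\pm y)+\sqrt2\,t\le3st$. Thus $w(y)\le6st$.

(iv) The first claim is Minkowski's bound. For $z\in\Gamma_t^0$ and a unit vector $x$, the same bound gives
\[
\max_{z'\in\Gamma_t}\ip{z'-z}x\ge\frac12\max_{z'\in\Gamma_t}\ip{z'-q}x\ge\frac{w(x)}{2(d+1)} .
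\]
If $\ip zx\ge h_K(x)$, the left side is at most $t$, because $\Gamma_t\subset K+tB$. The segment $[0,x]$ then lies in $2(d+1)\Pi$. So these directions have measure at most $C|\Pi|\le C\Omega(t)$.
\end{proof}

\begin{lemma}\label{net}
Let $E\subset\R^m$ be a centered ellipsoid.
\begin{enumerate}
\item[(i)] Some $A\in\A$ has $AB_m\subset E$ and $\det A\ge c|E|$.
\item[(ii)] For $0<\delta\le1$, at most $C\delta^{-m}$ matrices $A\in\A$ have $AB_m\subset E$ and $|AB_m|\ge\delta|E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=GB_m$, with $G$ lower triangular and with positive diagonal.

(i) Factor $G=DND'$. Here $D$ is diagonal with powers of $2$ as entries, $D'$ is diagonal with entries in $[1,2)$, and $N$ is lower triangular with unit diagonal. Integer row operations give $N=N_0N_1$, where both factors are lower triangular with unit diagonal, $N_0$ has integer entries, and $N_1$ has entries bounded by $1$. Then $G^{-1}DN_0=(N_1D')^{-1}$ has operator norm at most $2^l$, for an integer $l$ depending only on $m$. Take $A:=2^{-l}DN_0$.

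(ii) The entries of $G^{-1}A$ are bounded by $1$. The ratios $\delta_i:=A_{ii}/G_{ii}$ are therefore at most $1$, and their product is at least $\delta$. So there are at most $(1+\log_2(1/\delta))^m\le C/\delta$ possible diagonals. Fix the diagonal and the first $i-1$ rows of $A$. Each remaining entry of row $i$ is then confined to an interval of length $2G_{ii}$, and so takes at most $3/\delta_i$ values. The number of matrices with a given diagonal is thus at most $\prod_i(3/\delta_i)^{i-1}\le C\delta^{1-m}$.
\end{proof}

\end{document}
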